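\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title[Dirichlet $L$-functions and Weil positivity]
{On the characterization of Dirichlet $L$-functions \\ by Weil positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Weil distribution can be attached to any Euler product by writing down
the arithmetic side of the explicit formula. We determine all normalized
Weil distributions of degree one that are nonnegative definite, and hence
give rise to a Hilbert space. No analytic continuation, functional equation,
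twist, or discreteness of the spectrum is assumed. We prove that the Euler
product must be a shifted Dirichlet $L$-function satisfying the Riemann
hypothesis, times a factor that converges absolutely on the critical line.
The point spectrum of the Hilbert space consists of the zeros of that
$L$-function, and the extra factor is trivial if there is no continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Let $\chi$ be a primitive Dirichlet character modulo $q\geq1$ with
$\chi(-1)=(-1)^\kappa$, $\kappa\in\{0,1\}$. Write the nontrivial zeros of
$L(s,\chi)$ as $1/2+i\gamma$, repeated according to multiplicity.
The Riemann hypothesis (RH) for $L(s,\chi)$ says that every $\gamma$ is real.
For $\tau\in\R$, the Weil distribution of $L(s-i\tau,\chi)$ is
\[
W_{\chi,\tau}(\psi):=\sum_\gamma\widehat\psi(\gamma+\tau),\qquad
\widehat\psi(z):=\int_{-\infty}^\infty\psi(x)e^{izx}\,dx,\qquad \psi\in C_c^\infty(\R).
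\]
Put $\widetilde\psi(x):=\overline{\psi(-x)}$. A distribution $W$ is
\emph{nonnegative definite} if $\langle\psi,\psi\rangle_W:=W(\psi\ast\widetilde\psi)\geq0$
for all $\psi\in C_c^\infty(\R)$. In that case we obtain a Hilbert space
$\mathcal H_W$ by dividing out the null vectors and completing.
By Weil's criterion \cite{We52}, $W_{\chi,\tau}$ is nonnegative definite exactly
when the RH holds for $L(s,\chi)$. For the Riemann zeta-function, Suzuki \cite{Su23}
identified $\mathcal H_W$ with a de Branges space under the RH, and showed that
it is a Hilbert--P\'olya space.

The explicit formula expresses $W_{\chi,\tau}$ by local data, and the aim of
this approach to the RH is to build $\mathcal H_W$ from those data.
One would therefore like to know which local data admit such a Hilbert space.
Could the space exist for an Euler product with no functional equation?
Could its spectrum be something other than the zeros of an $L$-function?
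This article answers both questions in degree one.

By a \emph{Weil distribution of degree one} we mean a functional
\begin{equation}\label{eq:W}
\begin{aligned}
W(\psi)={}&\mu\bigl(\widehat\psi(t_0+i/2)+\widehat\psi(t_0-i/2)\bigr)
+\frac1{2\pi}\int_{-\infty}^\infty\widehat\psi(t)w(t)\,dt\\
&-\sum_{n=2}^\infty\frac{\Lambda(n)}{\sqrt n}
\Bigl(b(n)\psi(\log n)+\overline{b(n)}\,\psi(-\log n)\Bigr).
\end{aligned}
\end{equation}
Here $\Lambda$ is the von Mangoldt function, $\mu,t_0\in\R$,
$b$ is \emph{any} bounded complex function on the prime powers,
and $w$ is any continuous real function with
\begin{equation}\label{eq:w}
w(t)=\log\frac{Q|t|}{2\pi}+o(1)\qquad(|t|\to\infty)
\end{equation}
for some real $Q>0$, which we call the conductor. The associated Euler product is
\begin{equation}\label{eq:F}
F(s):=\prod_p\exp\Bigl(\sum_{k\geq1}\frac{b(p^k)}{kp^{ks}}\Bigr)
=\sum_{n=1}^\infty\frac{f(n)}{n^s},\qquad\Re(s)>1.
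\end{equation}
We say that $W$ is \emph{normalized} if
\begin{equation}\label{eq:N}
\sum_{p\leq x}\frac{|b(p)|^2\log p}{p}\geq\log x-O(1)\qquad(x\geq1).
\end{equation}
By Mertens' theorem, this holds whenever $|b(p)|=1$ for all but finitely many $p$.
Thus every completely multiplicative function of modulus one is allowed.

The explicit formula states that $W_{\chi,\tau}$ has the form \eqref{eq:W} with
$b(n)=\chi(n)n^{i\tau}$, $Q=q$, $t_0=\tau$, and $w(t)=w_\chi(t-\tau)$, where
\[
w_\chi(t):=\log\frac q\pi+\Re\,\frac{\Gamma'}{\Gamma}\Bigl(\frac14+\frac\kappa2+\frac{it}2\Bigr).
\]
The coefficient $\mu$ is $1$ for $q=1$ and $0$ otherwise. Our main result is the following converse.

\begin{theorem}\label{thm:main}
A normalized Weil distribution $W$ of degree one is nonnegative definite if and only if
there exist a primitive Dirichlet character $\chi$ modulo $q\geq1$ and $\tau\in\R$
with the following properties, where $\delta(n):=b(n)-\chi(n)n^{i\tau}$.
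\begin{enumerate}
\item The RH holds for $L(s,\chi)$.
\item $\sum_n\Lambda(n)|\delta(n)|\,n^{-1/2}<\infty$.
\item $\mu=0$ if $q>1$, and $(\mu,t_0)=(1,\tau)$ if $q=1$.
\item For every $t\in\R$,
\[
v(t):=w(t)-w_\chi(t-\tau)-2\Re\sum_n\frac{\Lambda(n)\delta(n)}{n^{1/2+it}}\geq0 .
\]
\end{enumerate}
In this case,
\begin{equation}\label{eq:decomp}
W(\psi)=\sum_\gamma\widehat\psi(\gamma+\tau)+\frac1{2\pi}\int_{-\infty}^\infty\widehat\psi(t)v(t)\,dt .
\end{equation}
\end{theorem}

The proof is completed in Section \ref{sec:proof}. By (2), we have
$F(s)=L(s-i\tau,\chi)G(s)$, where the Dirichlet series of $\log G$ converges
absolutely for $\Re(s)\geq1/2$. Up to the factor $G$, therefore, positivity alone
produces the periodicity of the coefficients, the analytic continuation,
and the functional equation. The size of $G$ is limited by the conductor.

\begin{corollary}\label{cor:cond}
Let $W$, $\chi$, $\tau$ be as in Theorem \ref{thm:main}, with $W$ nonnegative definite.
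Then $q\leq Q$ and
\[
\sum_p\frac{|b(p)-\chi(p)p^{i\tau}|\log p}{\sqrt p}\leq\log\frac Qq .
\]
If $q=Q$, then $F(s)=L(s-i\tau,\chi)$.
\end{corollary}

Translations act unitarily on $\mathcal H_W$. We denote their self-adjoint
generator, which extends $i\,d/dx$, by $\mathsf A_W$.

\begin{corollary}\label{cor:HP}
Let $W$ be a normalized Weil distribution of degree one.
\begin{enumerate}
\item Suppose that $W$ is nonnegative definite. Then the eigenvalues of $\mathsf A_W$
are the numbers $\gamma+\tau$, and $\mathsf A_W$ has no singular continuous spectrum.
The eigenvectors span $\mathcal H_W$ if and only if $W=W_{\chi,\tau}$,
and then $F(s)=L(s-i\tau,\chi)$.
\item Suppose that $\mathsf A$ is a self-adjoint operator on some Hilbert space such that
$\widehat\psi(\mathsf A)$ is of trace class with trace $W(\psi)$ for all $\psi\in C_c^\infty(\R)$.
Then $F(s)=L(s-i\tau,\chi)$ for some primitive $\chi$ and real $\tau$,
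and the RH holds for $L(s,\chi)$.
\end{enumerate}
\end{corollary}

Dyson \cite{Dy09} proposed to approach the RH by classifying one-dimensional
quasicrystals, the zeros of $\zeta(s)$ being one whose Fourier transform has its
atoms at the logarithms of prime powers. Theorem \ref{thm:main} gives such a
classification for the normalized distributions \eqref{eq:W}, among all
positive measures. In particular, the atoms of the measure automatically form a
discrete set and have integer masses.

There is also a consequence that does not mention distributions. Recall that the
RH is equivalent to $\Re(\xi'/\xi)(s)>0$ for $\Re(s)>1/2$, where $\xi$ is the
Riemann xi-function (see \cite{La99}).

\begin{corollary}\label{cor:mono}
Let $f$ be completely multiplicative, with $|f|\leq1$ and $|f(p)|=1$ for all but
finitely many $p$. Suppose that $F(s)=\sum f(n)n^{-s}$ extends holomorphically to
$\Re(s)>1/2$, and that for some $Q>0$ and $\kappa\in\{0,1\}$ the modulus of
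\[
\xi_F(s):=(Q/\pi)^{s/2}\,\Gamma((s+\kappa)/2)F(s)
\]
is nondecreasing along every horizontal line in this half-plane.
Then {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main} hold with $b=f$,
for some $\tau$ and some primitive $\chi$ of modulus $1<q\leq Q$.
\end{corollary}

The three corollaries are proved in Section \ref{sec:HP}.
\medskip

Converse theorems in degree one go back to Hamburger \cite{Ha21}.
Kaczorowski and Perelli \cite{KP99} classified the Selberg class in degree one;
see \cite{So05} for a short proof and \cite{HS26} for a recent characterization
of Dirichlet characters. All these results start from a functional equation.
The closest in language to ours is the work of Booker \cite{Bo15}, who bases the
theory on the explicit formula. His axioms require the spectral side to be a sum
over a discrete set, with all but finitely many multiplicities integral.
We assume only an inequality. To our knowledge, the studies of the Weil hermitian
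form, such as \cite{CC23,Su23,Su26}, all begin with a given $L$-function.

The ideas of the proof are as follows. We test $W$ on a smoothed partial sum of
$F(s)$, much as Montgomery and Odlyzko \cite{MO84} tested the distribution of zeros
against Dirichlet polynomials. At height $T$ and length $T$, the archimedean and the
prime terms cancel to leading order. When the length is increased to $CT$, the new
terms enter with a \emph{negative} sign, so their total size is bounded
independently of $C$. This forces correlations between $f(n)$ and $f(n+h)$, and
Tao's theorem on two-point correlations \cite{Ta16a} then supplies a character.
Here we follow the solution of the Erd\H os discrepancy problem \cite{Ta16b} and the
work on Chudakov's conjecture \cite{KM18,KMPT21}. Those papers assume bounded
partial sums, which is much stronger than the bound available to us.
Finally, we test $W$ on elements of the radical of $W_{\chi,\tau}$,
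of the kind used by Connes \cite{Co99} and in \cite{CC23}.

We do not prove the RH for any $L$-function, and we comment on the limits of the
statement. Assume the RH for $L(s,\chi)$. Any perturbation satisfying (2) is realized
after adding a large constant to $w_\chi$, so the factor $G$ cannot be omitted.
Also, $\log x$ in \eqref{eq:N} cannot be replaced by $c^2\log x$ with $0<c<1$.
To see this, take $cW_{\chi,0}+(1-c)W_0$, where $W_0$ has $b=0$, $\mu=0$ and $w\geq0$.
On the other hand, dividing by $d$ extends the theorem to degree $d$ if
\eqref{eq:N} holds with $d^2\log x$. It says nothing about cuspidal $L$-functions of higher degree.
\medskip

Section \ref{sec:review} collects the results that we quote.
In Section \ref{sec:energy} we derive the basic bound from positivity,
and in Section \ref{sec:char} we construct $\chi$ and $\tau$.
Section \ref{sec:proof} improves the approximation of $b$ to absolute convergence
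on the critical line. Section \ref{sec:HP} treats the Hilbert--P\'olya space.

\section{Review of necessary results}\label{sec:review}

We write $e(x)=e^{2\pi ix}$, $d(n)$ for the divisor function, and $v_p(n)$ for the
$p$-adic valuation. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\R)$.

\subsection{The Weil hermitian form}
From \eqref{eq:W} we have
\begin{equation}\label{eq:form}
\begin{aligned}
\langle\psi,\psi\rangle_W={}&2\mu\,\Re\Bigl(\widehat\psi(t_0+i/2)\overline{\widehat\psi(t_0-i/2)}\Bigr)
+\frac1{2\pi}\int|\widehat\psi(t)|^2w(t)\,dt\\
&-2\Re\sum_\ell\frac{\Lambda(\ell)b(\ell)}{\sqrt\ell}\,\langle\psi(\cdot+\log\ell),\psi\rangle .
\end{aligned}
\end{equation}
By the Bochner--Schwartz theorem, a nonnegative definite distribution $W$ is
tempered, and $W(\psi)=\int\widehat\psi\,d\nu$ for a unique positive tempered measure $\nu$.

If $W(\psi)$ is replaced by $W(\psi(x)e^{-i\tau x})$, then $b(n)$, $w(t)$, $t_0$ become
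$b(n)n^{-i\tau}$, $w(t+\tau)$, $t_0-\tau$. This \emph{shift} preserves
\eqref{eq:w}, \eqref{eq:N} and nonnegative definiteness.

\subsection{Mean values}
Let $g$ be multiplicative with $0\leq g(n)\leq d(n)^B$. For $x\geq2$,
\begin{equation}\label{eq:mean}
\sum_{n\leq x}g(n)\ll_B x\exp\Bigl(\sum_{p\leq x}\frac{g(p)-1}p\Bigr),\qquad
\sum_{n\leq x}\frac{g(n)}n\asymp_B\exp\Bigl(\sum_{p\leq x}\frac{g(p)}p\Bigr).
\end{equation}
For the upper bounds, see \cite[Chapter III.3]{Te15}. For the lower bound, give the weight
$g(n)/n$ to the squarefree $n$ composed of primes $p\leq x^\eta$. If $\eta=\eta(B)$ is small,
the weighted mean of $\log n$ is at most $\frac12\log x$, so at least half of the total
weight lies on $n\leq x$.

The bound of Nair and Tenenbaum \cite{NT98} (see also \cite{He12}) gives, for fixed $h\geq1$,
\begin{equation}\label{eq:NT}
\sum_{n\leq x}g(n)g(n+h)\ll_{B,h}x\exp\Bigl(2\sum_{p\leq x}\frac{g(p)-1}p\Bigr).
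\end{equation}
We also use the Tur\'an--Kubilius inequality \cite[Chapter III.3]{Te15} and the
mean value theorem of Montgomery and Vaughan \cite{MV74}:
\begin{gather}
\sum_{n\leq x}\Bigl|\sum_{p\mid n}a_p-\sum_{p\leq x}\frac{a_p}p\Bigr|^2
\ll x\sum_{p\leq x}\frac{|a_p|^2}p,\label{eq:TK}\\
\int_{-U}^U\Bigl|\sum_na_nn^{-it}\Bigr|^2dt\ll\sum_n(U+n)|a_n|^2.\label{eq:MV}
\end{gather}

\subsection{Two-point correlations}
For multiplicative functions bounded by one, put
\[
\mathbb D(g_1,g_2;x)^2:=\sum_{p\leq x}\frac{1-\Re\,g_1(p)\overline{g_2(p)}}p .
\]
This distance satisfies the triangle inequality \cite{GS07}.

\begin{theorem}[{Tao \cite[Theorem 1.3]{Ta16a}}]\label{thm:Tao}
Let $a_1,a_2$ be positive integers, let $b_1,b_2$ be integers with $a_1b_2\neq a_2b_1$,
and let $\varepsilon>0$. Let $A$ be sufficiently large in terms of these, and let $x\geq\omega\geq A$.
Suppose that $g_1,g_2$ are multiplicative and bounded by one, and that
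$\mathbb D(g_1,\chi(n)n^{it};x)^2\geq A$ for all Dirichlet characters $\chi$ of modulus
at most $A$ and all $|t|\leq Ax$. Then
\[
\Bigl|\sum_{x/\omega<n\leq x}\frac{g_1(a_1n+b_1)g_2(a_2n+b_2)}n\Bigr|\leq\varepsilon\log\omega .
\]
\end{theorem}

The next lemma is a familiar companion to this theorem (compare \cite{Ta16b,KM18}).

\begin{lemma}\label{lem:glue}
Let $u$ be multiplicative with $|u|=1$, and let $A\geq1$. Suppose that for every large $x$
there are a character $\chi_x$ of modulus at most $A$ and a real $|t_x|\leq Ax$ with
$\mathbb D(u,\chi_x(n)n^{it_x};x)^2\leq A$. Then
$\sum_p|u(p)-\chi(p)p^{i\tau}|^2/p<\infty$ for some primitive $\chi$ and real $\tau$.
\end{lemma}

\begin{proof}
Put $x_j=2^{2^j}$ and write $\chi_j,t_j$ for the corresponding data.
Let $\chi'=\chi_j\overline{\chi_{j+1}}$ and $t=t_j-t_{j+1}$, so that $|t|\leq2Ax_j^2$.
By the triangle inequality,
\[
\log\log x_j-\log|L(1+1/\log x_j-it,\chi')|=\mathbb D(\chi'(n)n^{it},1;x_j)^2+O(1)\ll_A1 .
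\]
The Vinogradov--Korobov estimate (see \cite{Fo02}) bounds this $L$-value by
$O_A(\log^{2/3}(3+|t|))$, with an additional term $O(1/|t|)$ if $\chi'$ is principal.
Hence, for large $j$, the character $\chi'$ is principal and $t_j-t_{j+1}\ll2^{-j}$.
Thus the $\chi_j$ are eventually induced by one primitive $\chi$, and $t_j$ tends to a limit $\tau$
with $t_j-\tau\ll1/\log x_j$. It follows that $\mathbb D(u,\chi(n)n^{i\tau};x_j)$ is bounded.
\end{proof}

\section{Consequences of positivity}\label{sec:energy}

Until the end of Section \ref{sec:abs}, we fix a normalized, nonnegative definite
Weil distribution $W$ of degree one. The coefficients $f$ in \eqref{eq:F} are multiplicative,
are bounded by a power of $d(n)$, and satisfy
\begin{equation}\label{eq:log}
f(p)=b(p),\qquad(\Lambda b\ast f)(n)=f(n)\log n ,
\end{equation}
where $\ast$ between sequences is Dirichlet convolution.

\subsection{Test functions}
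Fix a real $\varphi\in C_c^\infty(-\frac1{10},\frac1{10})$ with $\int\varphi=0$ and $\|\varphi\|=1$.
Put $k=\varphi\ast\widetilde\varphi$. It is even and supported in $[-\frac15,\frac15]$, and $k(0)=1$.
The letter $K$ denotes positive constants that may change from line to line.
These and all implied constants may depend on $W$ and $\varphi$.

For $T\geq2$ and any sequence $r$, define the locally finite sum
\[
\Psi_T[r](x):=\sqrt T\sum_{n\geq1}\frac{r(n)}{\sqrt n}\,\varphi\bigl(T(x+\log n)\bigr).
\]
If $r$ has finite support and $r'$ is arbitrary, then
\begin{gather}
\widehat{\Psi_T[r]}(z)=T^{-1/2}\,\widehat\varphi(z/T)\sum_nr(n)n^{-1/2-iz},\label{eq:FT}\\
\langle\Psi_T[r'],\Psi_T[r]\rangle=\sum_{m,n}\frac{r'(m)\overline{r(n)}}{\sqrt{mn}}\,
k\Bigl(T\log\frac mn\Bigr),\label{eq:inner}\\
\sum_\ell\frac{\Lambda(\ell)b(\ell)}{\sqrt\ell}\,\Psi_T[r](x+\log\ell)=\Psi_T[\Lambda b\ast r](x).\label{eq:conv}
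\end{gather}
Two facts about supports will be used repeatedly. The summands of $\Psi_T$ with indices
$m\neq n$ have disjoint supports if $\min(m,n)\leq T$. They also have disjoint supports
if $\min(m,n)\leq CT$ and $|m-n|>C$, where $C\geq1$. We define the \emph{energy}
\[
\E(r;T,C):=\bigl\|\Psi_T[r\one_{(T,CT]}]\bigr\|^2 .
\]
Its square root is a seminorm in $r$, and the second fact gives
\begin{equation}\label{eq:cont}
\E(r;T,C)\ll_C\frac1T\sum_{T<n\leq CT}|r(n)|^2 .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $C\geq1$ and $r=f\one_{[1,CT]}$. If $T$ is large in terms of $C$, then
\[
2\Re\langle\Psi_T[\Lambda b\ast r],\Psi_T[r]\rangle
\leq\|\Psi_T[r]\|^2\log T+K\sum_{n\leq CT}|f(n)|^2\Bigl(\frac1n+\frac1T\Bigr),
\]
where $K$ is independent of $C$.
\end{lemma}

\begin{proof}
Take $\psi=\Psi_T[r]$ in \eqref{eq:form}, whose left-hand side is nonnegative,
and apply \eqref{eq:conv} to the last term.
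Since $\widehat\varphi(0)=0$, formula \eqref{eq:FT} gives
$\widehat\psi(t_0\pm i/2)\ll T^{-3/2}\sum_{n\leq CT}|f(n)|=o(1)$.
So the polar term is $o(1)$, and is absorbed by the term $n=1$ of the sum in the lemma.
Next, $w(t)\leq\log T+K\log(2+|t|/T)$. By Plancherel's identity, $\log T$ contributes
$\|\psi\|^2\log T$. For the rest, use \eqref{eq:FT}, the rapid decay of $\widehat\varphi$,
and \eqref{eq:MV} with $U=2^jT$, $j\geq0$.
\end{proof}

\subsection{The diagonal}
Put
\[
M(T):=\sum_{n\leq T}\frac{|f(n)|^2}n,\qquad N(T):=\sum_{n\leq T}\frac{|f(n)|^2\log n}n .
\]

\begin{lemma}\label{lem:diag}
For $x\geq2$ we have
\begin{equation}\label{eq:size}
\sum_{p\leq x}\frac{|b(p)|^2-1}p=O(1),\qquad M(x)\asymp\log x,\qquad\sum_{n\leq x}|f(n)|^2\ll x,
\end{equation}
and
\begin{equation}\label{eq:Nlow}
2N(x)\geq(\log x-K)M(x).
\end{equation}
\end{lemma}

\begin{proof}
For $C=1$ only diagonal terms occur in Lemma \ref{lem:basic}. By \eqref{eq:log} we get
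$2N(T)\leq(\log T+K)M(T)$ for large $T$. Let
\[
I(U):=\int_0^UM(e^y)\,dy=UM(e^U)-N(e^U).
\]
The inequality becomes $(U-K)M(e^U)\leq2I(U)$. Hence $I(U)/(U-K)^2$ is eventually
nonincreasing. It follows that $I(U)\ll U^2$ and $M(e^U)\ll U$. By \eqref{eq:mean},
$\sum_{p\leq x}|b(p)|^2/p\leq\log\log x+O(1)$. The opposite inequality follows from
\eqref{eq:N} by partial summation. Together with \eqref{eq:mean}, this proves \eqref{eq:size}.

For \eqref{eq:Nlow}, use $\log n\geq\sum_{p\,\|\,n}\log p$ and then \eqref{eq:N}:
\begin{align*}
N(x)&\geq\sum_{m\leq x}\frac{|f(m)|^2}m\sum_{p\leq x/m,\ p\nmid m}\frac{|b(p)|^2\log p}p\\
&\geq\sum_{m\leq x}\frac{|f(m)|^2}m\Bigl(\log\frac xm-K-K\sum_{p\mid m}\frac{\log p}p\Bigr).
\end{align*}
The multiples of $p$ contribute $O(M(x)/p)$ to $M(x)$.
Thus the last expression is at least $M(x)\log x-N(x)-KM(x)$.
\end{proof}

\subsection{Beyond the diagonal}
The essential point of the next proposition is the uniformity in $C$.

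\begin{proposition}\label{prop:energy}
There is a constant $K_0$ such that, for every $C\geq1$,
\[
\limsup_{T\to\infty}\E(f;T,C)\leq K_0 .
\]
\end{proposition}

\begin{proof}
Let $r=f\one_{[1,CT]}$ and $\E=\E(f;T,C)$. Then $\|\Psi_T[r]\|^2=M(T)+\E$.
By \eqref{eq:log}, $(\Lambda b\ast r)(m)=f(m)\log m$ for $m\leq CT$.
In \eqref{eq:inner} with $r'=\Lambda b\ast r$, there are only $O_C(1)$ nonzero terms
with $m>CT$, and each is $O_C(T^{-1/2})$. For $T<m\leq CT$, write $\log m=\log T+\log(m/T)$.
The second part contributes $O_C(1)$, by the Cauchy--Schwarz inequality, \eqref{eq:cont}
and \eqref{eq:size}. Therefore
\[
\langle\Psi_T[\Lambda b\ast r],\Psi_T[r]\rangle=N(T)+\E\log T+O_C(1).
\]
The sum in Lemma \ref{lem:basic} is $M(T)+O_C(1)$. That lemma and \eqref{eq:Nlow} now give
\[
\E\log T\leq M(T)\log T-2N(T)+KM(T)+O_C(1)\leq KM(T)+O_C(1).
\]
Since $M(T)\ll\log T$, the result follows.
\end{proof}

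\section{Construction of the character}\label{sec:char}

We split the energy into its diagonal and off-diagonal parts:
\[
\E(r;T,C)=\sum_{T<n\leq CT}\frac{|r(n)|^2}n+\mathcal O(r;T,C).
\]

\begin{lemma}\label{lem:modulus}
We have $\sum_p(|b(p)|-1)^2/p<\infty$.
\end{lemma}

\begin{proof}
Suppose that the series diverges. Since $2(|b|-1)=(|b|^2-1)-(|b|-1)^2$, estimates
\eqref{eq:NT} and \eqref{eq:size} give $\sum_{n\leq x}|f(n)f(n+h)|=o(x)$ for each $h\geq1$.
Hence $\mathcal O(f;T,C)\to0$, and so $\limsup_T(M(CT)-M(T))\leq K_0$.
This implies $\limsup_xM(x)/\log x\leq K_0/\log C$ for every $C>1$, contrary to \eqref{eq:size}.
\end{proof}

We call a sequence \emph{limit periodic} if it is a limit of periodic sequences in the seminorm
$\limsup_x(x^{-1}\sum_{n\leq x}|r(n)|^2)^{1/2}$. The following is a version for unbounded $f$
of a standard concentration estimate (compare \cite{Kl17}).

\begin{lemma}\label{lem:conc}
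Let $u$ be completely multiplicative, with $|u(p)|=1$ for $p>y_0$ and
$\sum_p|b(p)-u(p)|^2/p<\infty$. For $y\geq y_0$, let $f_y$ be the multiplicative function
equal to $f$ on powers of primes $p\leq y$ and to $u$ on powers of primes $p>y$. Put
\[
\eta_p:=b(p)\overline{u(p)}-1,\qquad\theta_y(x):=\exp\Bigl(\sum_{y<p\leq x}\frac{\eta_p}p\Bigr).
\]
Then, uniformly for $x\geq y\geq y_0$, we have $|\theta_y(x)|\asymp1$ and
$\sum_{n\leq x}|f_y(n)|^4\ll x$. Moreover,
\begin{equation}\label{eq:conc}
\lim_{y\to\infty}\limsup_{x\to\infty}\frac1x\sum_{n\leq x}|f(n)-\theta_y(x)f_y(n)|^2=0 .
\end{equation}
\end{lemma}

\begin{proof}
For $p>y_0$,
\[
2\Re\,\eta_p=(|b(p)|^2-1)-|\eta_p|^2,\qquad|b(p)|^4-1=2(|b(p)|^2-1)+O(|\eta_p|^2).
\]
By \eqref{eq:size} and \eqref{eq:mean}, we obtain $|\theta_y(x)|\asymp1$ and
$\sum_{n\leq x}(|f(n)|^4+|f_y(n)|^4)\ll x$.

Put $\epsilon_y=\sum_{p>y}(|\eta_p|^2/p+1/p^2)$, which tends to $0$.
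Discard those $n\leq x$ that are divisible by $p^2$ for some $p>y$, or by some
$p>y$ with $|\eta_p|>1/2$. Their number is $O(\epsilon_yx)$. For the other $n$,
\[
f(n)=f_y(n)e^{a(n)},\qquad a(n):=\sum_{p\mid n,\ p>y,\ |\eta_p|\leq1/2}\log(1+\eta_p).
\]
By \eqref{eq:TK}, we have $a(n)=\sum_{y<p\leq x}\eta_p/p+O(\epsilon_y^{1/4})$ with
$O(\epsilon_y^{1/2}x)$ exceptions. Thus $f(n)-\theta_y(x)f_y(n)\ll\epsilon_y^{1/4}|f_y(n)|$
outside a set of $O(\epsilon_y^{1/2}x)$ integers. By the Cauchy--Schwarz inequality and the
fourth moment bounds, this set contributes $O(\epsilon_y^{1/4}x)$ to the sum in \eqref{eq:conc}.
\end{proof}

\begin{proposition}\label{prop:char}
There are a primitive character $\chi$ and $\tau\in\R$ such that
\[
\sum_p\frac{|b(p)-\chi(p)p^{i\tau}|^2}p<\infty .
\]
\end{proposition}

\begin{proof}
Let $u$ be completely multiplicative with $|u(p)|=1$ and $b(p)=|b(p)|u(p)$.
By Lemma \ref{lem:modulus}, Lemma \ref{lem:conc} applies. We have $f_y=uH_y$,
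where $H_y(n)$ depends only on the $v_p(n)$ with $p\leq y$. The sequence $H_y$ is limit periodic:
restrict it to those $n$ for which these valuations are less than $J$, let $J\to\infty$,
and use the fourth moment bound. Its mean square is
\[
\prod_{p\leq y}\Bigl(1-\frac1p\Bigr)\sum_{j\geq0}\frac{|f(p^j)|^2}{p^j}\asymp1,
\]
uniformly in $y$, by \eqref{eq:size}. Hence \eqref{eq:conc} gives
$\sum_{x<n\leq2x}|f(n)|^2\gg x$ for all large $x$.

We can therefore fix $C$ so that $M(CT)-M(T)\geq K_0+2$ for large $T$.
By Proposition \ref{prop:energy}, $\mathcal O(f;T,C)\leq-1$ for large $T$.
The quadratic form $\mathcal O$ obeys the same bound \eqref{eq:cont} as $\E$.
Choose $y$ large, and then a periodic sequence $H$, of period $D$ say, sufficiently close to $H_y$.
Put $g=uH$. By \eqref{eq:conc} with $x=CT$, we have $|\theta_y(CT)|^2\mathcal O(g;T,C)\leq-1/2$
for large $T$. Since $g$ is bounded and $|\theta_y|\asymp1$, formula \eqref{eq:inner} yields
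\[
2\Re\sum_{1\leq h\leq C}\ \sum_{T<n\leq CT}\frac{g(n+h)\overline{g(n)}}n\,k\Bigl(\frac{Th}n\Bigr)\leq-c
\]
for some $c>0$ and all large $T$. In the rest of the proof, constants may depend on $C$ and $H$.

Integrate against $dT/T$ over $\sqrt x\leq T\leq x$. For a given $h$, every $n$ in
$[C\sqrt x,x]$ receives the same weight $\int_{1/C}^1k(hs)\,ds/s$, and the other $n$
contribute $O(1)$. So for every large $x$ there is $1\leq h\leq C$ with
\[
\Bigl|\sum_{\sqrt x<n\leq x}\frac{g(n+h)\overline{g(n)}}n\Bigr|\gg\log x .
\]
Write $n=Dj+a$ with $0\leq a<D$. The factor $H(n+h)\overline{H(n)}$ does not depend on $j$,
and replacing the range of $j$ by $(\sqrt x,x]$ costs $O(1)$. Hence, for some $a$,
\[
\Bigl|\sum_{\sqrt x<j\leq x}\frac{u(Dj+a+h)\overline{u(Dj+a)}}j\Bigr|\gg\log x .
\]
There are finitely many pairs $(a,h)$. So Theorem \ref{thm:Tao}, with $\omega=\sqrt x$,
shows that $u$ satisfies the hypothesis of Lemma \ref{lem:glue} for some $A$.
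That lemma and Lemma \ref{lem:modulus} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

After a shift, we may assume that $\tau=0$ in Proposition \ref{prop:char}.
The results of Sections \ref{sec:energy} and \ref{sec:char} apply to the shifted distribution.
Let $q$ be the modulus of $\chi$, and put $\delta=b-\chi$. We know that
$\sum_p|\delta(p)|^2/p<\infty$, and we strengthen this in two steps.

\subsection{Gaining a logarithm}

\begin{proposition}\label{prop:log}
We have $\sum_p|\delta(p)|^2(\log p)/p<\infty$.
\end{proposition}

\begin{proof}
For a limit periodic sequence $P$ and $\beta\in\Q$, let $c_P(\beta)$ be the mean value of
$P(n)e(-\beta n)$. By Parseval's identity, $P(n+h)\overline{P(n)}$ has mean value
$\sum_{\beta\in\Q/\Z}|c_P(\beta)|^2e(\beta h)$. By \eqref{eq:inner} and Poisson summation in $h$,
\begin{align*}
\lim_{T\to\infty}\E(P;T,C)
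&=\sum_{\beta\in\Q/\Z}|c_P(\beta)|^2\int_1^C\sum_{h\in\Z}e(\beta h)\,k\Bigl(\frac hs\Bigr)\frac{ds}s\\
&=\sum_{\beta\in\Q}|c_P(\beta)|^2\int_1^C|\widehat\varphi(2\pi\beta s)|^2\,ds .
\end{align*}
For $1/C\leq\beta\leq1/2$, the last integral is at least
$\beta^{-1}\int_{1/2}^1|\widehat\varphi(2\pi s)|^2ds\gg\beta^{-1}$.

Apply Lemma \ref{lem:conc} with $u=\chi$ and $y\geq q$. Now $f_y$ itself is limit periodic,
because its restriction to those $n$ with $v_p(n)<J$ for all $p\leq y$ has period $q\prod_{p\leq y}p^J$.
Given $C$, choose $y\geq C$ so large that $\limsup_T\E(f-\theta_y(CT)f_y;T,C)\leq1$.
This is possible by \eqref{eq:cont} and \eqref{eq:conc}.
Since $|\theta_y|\asymp1$, Proposition \ref{prop:energy} gives
\begin{equation}\label{eq:spec}
\sum_{\beta\in\Q,\ 1/C\leq\beta\leq1/2}\frac{|c_{f_y}(\beta)|^2}\beta\ll1,
\end{equation}
with a constant independent of $C$.

Fix a large $z\geq q$ and let $C>z$. We have $f_y=f_z\prod_{z<p\leq y}h_p$, where
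$h_p(n)=(f\overline\chi)(p^{v_p(n)})$. The function $h_p$ differs from $1+\eta_p\one_{p\mid n}$
by a function whose absolute value has mean $O(p^{-2})$, and $|\eta_p|=|\delta(p)|$. Thus
\[
c_{h_p}(0)=1+\frac{\eta_p}p+O(p^{-2}),\qquad
c_{h_p}\Bigl(\frac ap\Bigr)=\frac{\eta_p}p+O(p^{-2})\quad(1\leq a<p).
\]
As $z$ is large, $|c_{h_p}(0)|\asymp1$ and $\prod_{z<p\leq y}|c_{h_p}(0)|\asymp|\theta_z(y)|\asymp1$.
Since $f_z$ has positive mean square, we can fix $\beta_0$ with $c_{f_z}(\beta_0)\neq0$.
Its denominator has no prime factor exceeding $z$. The periodic approximations of $f_z$ and
of the $h_p$ have pairwise coprime periods. So the Chinese remainder theorem gives
\[
|c_{f_y}(\beta_0+a/p)|\asymp|c_{h_p}(a/p)|\qquad(z<p\leq y,\ 1\leq a<p),
\]
uniformly in $y$. These frequencies are distinct modulo one. For each $p$ they form a
progression of step $1/p$ with one term omitted. So if $z<p\leq C$, the sum of $1/\beta$ over
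those lying in $[1/C,1/2]$ modulo one is $\gg p\log p$. Hence \eqref{eq:spec} implies
\[
\sum_{z<p\leq C}\frac{|\delta(p)|^2\log p}p\ll1+\sum_p\frac{\log p}{p^3}.
\]
Now let $C\to\infty$.
\end{proof}

\subsection{Absolute convergence on the critical line}\label{sec:abs}
For $|\zeta|=1$, put
\[
D_p(\zeta):=2\Re\sum_{j\geq1}\frac{\delta(p^j)\log p}{p^{j/2}}\,\zeta^j,\qquad
\Delta_p:=\max_{|\zeta|=1}D_p(\zeta).
\]
The function $\Delta_p-D_p$ is nonnegative with mean $\Delta_p$, so its Fourier coefficients
are bounded by $\Delta_p$. That is,
\begin{equation}\label{eq:coef}
|\delta(p^j)|\,p^{-j/2}\log p\leq\Delta_p\qquad(j\geq1).
\end{equation}

\begin{proposition}\label{prop:abs}
We have $\sum_n\Lambda(n)|\delta(n)|\,n^{-1/2}<\infty$.
\end{proposition}

\begin{proof}
Let $y\geq\max(q,2)$, let $J$ be a positive integer, and choose $\zeta_p$ with
$D_p(\zeta_p)=\Delta_p$. Define $r$ by
\[
R(s)=\sum_{n=1}^\infty\frac{r(n)}{n^s}
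:=L(s,\chi)\,(1-2^{1-s})\prod_{p\leq y}\bigl(1+\overline{\zeta_p}\,p^{1/2-s}\bigr)^J .
\]
The sequence $r$ is multiplicative and periodic. It has mean zero, since $R$ is entire.
In this proof, implied constants may depend on $y$ and $J$, \emph{but the constants $K$ do not}.

Take $\psi=\Psi_T[r]$, without truncation. For $Y\geq T/2$, the function
$s\mapsto s^{-1/2}\varphi(T\log(s/Y))$ is supported on an interval of length $O(Y/T)$,
and its $j$th derivative is $O_j(Y^{-1/2}(T/Y)^j)$. Since $r$ is periodic with mean zero,
Poisson summation gives
\begin{equation}\label{eq:decay}
\psi(-\log Y)\ll_j(T/Y)^j\qquad(Y\geq T/2,\ j\geq0).
\end{equation}
For fixed $T$ the same argument applies to the derivatives of $\psi$, and $\psi(x)=0$ for $x\geq1$.
So $\psi$ and its derivatives decay faster than any exponential. By smooth truncation,
the inequality $\langle\psi,\psi\rangle_W\geq0$ and the explicit formula for $W_{\chi,0}$
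remain valid for $\psi$. Formula \eqref{eq:FT} holds for $\Im(z)<-1/2$, and by analytic continuation
\[
\widehat\psi(z)=T^{-1/2}\,\widehat\varphi(z/T)\,R(1/2+iz)\qquad(z\in\C).
\]
This vanishes at every $\gamma$, real or not. Hence $W_{\chi,0}(\psi\ast\widetilde\psi)=0$.

We subtract \eqref{eq:form} for $W_{\chi,0}$ from \eqref{eq:form} for $W$.
The function $w-w_\chi$ is bounded and the polar terms are $O(1/T)$. Therefore
\begin{equation}\label{eq:diff}
2\Re\sum_\ell\frac{\Lambda(\ell)\delta(\ell)}{\sqrt\ell}\,S(\ell)\leq KS(1)+O(1),
\qquad S(\ell):=\langle\psi(\cdot+\log\ell),\psi\rangle .
\end{equation}

To evaluate $S(\ell)$, write the second entry as $\psi_1+\psi_2$ with $\psi_1=\Psi_T[r\one_{[1,T]}]$.
The supports of $\psi_1$ and $\psi_2$ are disjoint, so \eqref{eq:decay} gives
$\psi_2(-\log Y)\ll\min(1,(T/Y)^2)$. Against $\psi_1$ only diagonal terms occur. Thus
\[
S(\ell)=\frac1{\sqrt\ell}\sum_{n\leq T/\ell}\frac{r(n)\overline{r(n\ell)}}n
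+O\Bigl(\sum_{n\geq1}\frac1{\sqrt{Tn}}\min\Bigl(1,\frac{T^2}{n^2\ell^2}\Bigr)\Bigr).
\]
Let $\varrho(\ell)$ be the mean value of $r(n)\overline{r(n\ell)}$. This sequence has a period
independent of $\ell$, and $\varrho(1)>0$. Hence
\[
S(\ell)=\frac{\varrho(\ell)\log(T/\ell)+O(1)}{\sqrt\ell}\quad(\ell\leq T),\qquad
S(\ell)\ll\frac{T^{3/2}}{\ell^2}\quad(\ell>T).
\]
By Proposition \ref{prop:log} and the Cauchy--Schwarz inequality,
$\sum_{\ell\leq T}\Lambda(\ell)|\delta(\ell)|/\ell\ll\sqrt{\log T}$. So \eqref{eq:diff} becomes
\begin{equation}\label{eq:main}
2\Re\sum_{\ell\leq T}\frac{\Lambda(\ell)\delta(\ell)}\ell\,\frac{\varrho(\ell)}{\varrho(1)}\log\frac T\ell
\leq K\log T+O(\sqrt{\log T}).
\end{equation}

First consider $\ell=p^j$ with $p>y$. Then $\varrho(\ell)/\varrho(1)=\overline{\chi(\ell)}$.
The terms with $j\geq2$ contribute at least $-K\log T$. For $j=1$ we use
\[
2\Re\bigl(\delta(p)\overline{\chi(p)}\bigr)=(|b(p)|^2-1)-|\delta(p)|^2 .
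\]
The part $-|\delta(p)|^2$ contributes at least $-K\log T$, by Proposition \ref{prop:log}.
Put $E(x)=\sum_{p\leq x}(|b(p)|^2-1)(\log p)/p$. By \eqref{eq:N} we have $E(x)\geq-K$, so
the other part contributes
\[
\int_y^T(E(x)-E(y))\frac{dx}x\geq-(K+E(y))\log T .
\]
We also note that $E(y)\leq K\sum_{p\leq y}|\delta(p)|(\log p)/p$.

Next consider $\ell=p^j$ with $p\leq y$. Put $R_p(\zeta)=\sum_{i\geq0}r(p^i)p^{-i/2}\zeta^i$.
By multiplicativity,
\[
\frac{\varrho(p^j)}{\varrho(1)}
=\frac{\sum_ir(p^i)\overline{r(p^{i+j})}\,p^{-i}}{\sum_i|r(p^i)|^2p^{-i}}
=p^{j/2}\int\zeta^j\,d\omega_p(\zeta),
\]
where $\omega_p$ is the probability measure on the unit circle with density proportional to $|R_p|^2$.
Dividing \eqref{eq:main} by $\log T$ and letting $T\to\infty$, we obtain
\[
\sum_{p\leq y}\int D_p\,d\omega_p\leq K+K\sum_{p\leq y}\frac{|\delta(p)|\log p}p .
\]
On the unit circle, $|R_p(\zeta)|$ equals $|1+\overline{\zeta_p}\zeta|^J$ times a positive continuous
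function independent of $J$. So $\omega_p$ tends to the point mass at $\zeta_p$ as $J\to\infty$, and
\begin{equation}\label{eq:Delta}
\sum_{p\leq y}\Delta_p\leq K+K\sum_{p\leq y}\frac{|\delta(p)|\log p}p .
\end{equation}
By \eqref{eq:coef}, $K|\delta(p)|(\log p)/p\leq\Delta_p/2$ for $p\geq4K^2$.
Since $y$ is arbitrary, \eqref{eq:Delta} gives $\sum_p\Delta_p<\infty$.
Now \eqref{eq:coef} gives the required convergence over primes and their squares.
Higher powers converge because $\delta$ is bounded.
\end{proof}

\subsection{Completion of the proof}
Suppose that $W$ is nonnegative definite, and keep the normalization $\tau=0$.
Property (2) is Proposition \ref{prop:abs}.

The distribution $W$ is tempered, and so is the term of \eqref{eq:W} involving $w$.
Multiply their difference by a smooth function $\lambda$ that vanishes for $x\leq0$
and equals one for $x\geq1/2$. We find that
\[
\psi\longmapsto2\mu\int\psi(x)\lambda(x)e^{it_0x}\cosh(x/2)\,dx
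-\sum_n\frac{\Lambda(n)b(n)}{\sqrt n}\psi(\log n)
\]
is a tempered distribution supported in $[0,\infty)$. Its Laplace transform, that is,
its value at $e^{-(s-1/2)x}$, is therefore holomorphic for $\Re(s)>1/2$.
Computing it for $\Re(s)>1$ and using (2), we see that
\[
\frac{L'}L(s,\chi)+\frac\mu{s-1-it_0}
\]
is holomorphic for $\Re(s)>1/2$. Since $L(s,\chi)$ has no zeros on $\Re(s)=1$, this proves (3).
It also shows that there are no zeros with $\Re(s)>1/2$, and (1) follows from the
functional equation of $L(s,\chi)$.

Whenever (2) and (3) hold, $v$ is bounded and continuous, and subtracting the explicit formula
for $W_{\chi,\tau}$ from \eqref{eq:W} gives \eqref{eq:decomp}. If (1) also holds, this says that
$W(\psi)=\int\widehat\psi\,d\nu$ for the real tempered measure
\begin{equation}\label{eq:nu}
\nu=\sum_\gamma\boldsymbol\delta_{\gamma+\tau}+\frac{v(t)}{2\pi}\,dt ,
\end{equation}
where $\boldsymbol\delta_a$ is the unit mass at $a$. By the Bochner--Schwartz theorem,
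$W$ is then nonnegative definite if and only if $\nu\geq0$, which is equivalent to (4).
This proves both directions of the theorem. \hfill$\Box$

\section{The Hilbert--P\'olya space and proofs of the corollaries}\label{sec:HP}

\begin{proof}[Proof of Corollary \ref{cor:cond}]
We may assume that $\tau=0$. By \eqref{eq:w},
\begin{equation}\label{eq:v}
v(t)=\log\frac Qq-\sum_pD_p(p^{-it})+o(1)\qquad(t\to\infty),
\end{equation}
and the series converges uniformly. The numbers $\log p$ are linearly independent over $\Q$.
So by Kronecker's theorem, the upper limit of the series as $t\to\infty$ is $\sum_p\Delta_p$.
Since $v\geq0$, we get $\sum_p\Delta_p\leq\log(Q/q)$. All the assertions now follow from \eqref{eq:coef}.
\end{proof}

In particular, and unconditionally, no normalized $W$ of conductor $Q<1$ is nonnegative definite.
If one with $Q<3$ is nonnegative definite, then $q=1$, and the RH holds for the Riemann zeta-function.

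\begin{proof}[Proof of Corollary \ref{cor:HP}]
(1) We have $\langle\psi,\psi\rangle_W=\int|\widehat\psi|^2d\nu$ with $\nu$ as in \eqref{eq:nu}.
The functions $\widehat\psi$ are dense in the Schwartz space, hence in $L^2(\nu)$.
So the Fourier transform gives an isomorphism
\[
\mathcal H_W\simeq L^2\Bigl(\sum_\gamma\boldsymbol\delta_{\gamma+\tau}\Bigr)
\oplus L^2\Bigl(\frac{v(t)}{2\pi}\,dt\Bigr),
\]
under which $\mathsf A_W$ becomes multiplication by $t$. This describes the spectrum.
The eigenvectors span $\mathcal H_W$ exactly when $v=0$, that is, when $W=W_{\chi,\tau}$.
The series in \eqref{eq:v} has mean value zero, so $v=0$ forces $Q=q$.
Then Corollary \ref{cor:cond} applies.

(2) We have $\langle\psi,\psi\rangle_W=\operatorname{Tr}|\widehat\psi|^2(\mathsf A)\geq0$,
so Theorem \ref{thm:main} applies. The trace class condition implies that $\mathsf A$ has
discrete spectrum. Let $\nu'$ be its counting measure. Testing on the translates of
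$\psi\ast\widetilde\psi$ shows that the finite measures $|\widehat\psi|^2\nu'$ and $|\widehat\psi|^2\nu$
have the same Fourier transform, for every $\psi$. Hence $\nu=\nu'$ and $v=0$, and we conclude by (1).
\end{proof}

For $q=1$ and $\tau=0$, the first summand above is the space that is identified with a
de Branges space in \cite[Theorem 1.1]{Su23}.

\begin{proof}[Proof of Corollary \ref{cor:mono}]
A zero of $\xi_F$ in $\Re(s)>1/2$ would force $\xi_F$ to vanish on a segment, so there is none.
The hypothesis then says that $\Re(\xi_F'/\xi_F)\geq0$ in this half-plane.
By the Herglotz representation, $(\xi_F'/\xi_F)(s)\ll_\varepsilon1+|s|^2$ for
$\Re(s)\geq1/2+\varepsilon$, and the same bound holds for $F'/F$.
Let $g=\psi\ast\widetilde\psi$ with $\psi\in C_c^\infty(\R)$.
Moving the line of integration into $\Re(s)>1$, we obtain
\[
\frac1{2\pi}\int\widehat g(t)\,\frac{F'}F\Bigl(\frac12+\varepsilon+it\Bigr)dt
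=-\sum_n\frac{\Lambda(n)f(n)}{n^{1/2+\varepsilon}}\,g(\log n),
\]
where the sum is finite. Therefore
\[
0\leq\lim_{\varepsilon\to0+}\frac1\pi\int\widehat g(t)\,
\Re\,\frac{\xi_F'}{\xi_F}\Bigl(\frac12+\varepsilon+it\Bigr)dt=W(g),
\]
where $W$ is given by \eqref{eq:W} with $b=f$, $\mu=0$, and
$w(t)=\log(Q/\pi)+\Re(\Gamma'/\Gamma)(\frac14+\frac\kappa2+\frac{it}2)$.
This distribution is normalized and has conductor $Q$.
Theorem \ref{thm:main} and Corollary \ref{cor:cond} give the result, with $q>1$ because $\mu=0$.
\end{proof}

\end{document}
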